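\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.8in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[definition]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dc}{d_{\mathrm{convex}}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\var}{var}
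\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\title[Sharp Gaussian approximation on convex sets]{Sharp Gaussian approximation on convex sets for mod-Gaussian random vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to absolute constants, how the Berry--Esseen estimates for mod-Gaussian random vectors depend on the dimension. If the Laplace transform of a random vector in $\R^d$, divided by the Gaussian one, is bounded by $2$ on the complex ball of radius $R$, then the largest possible convex distance to the Gaussian law has order $\min(1,\,d^{1/4}/R+d^{3/2}/R^2)$, for all $d$ and $R$. Under the Statulevi\v{c}ius bound on cumulants with parameter $\Delta$, it has order $\min(1,d/\Delta)$ in general, and $\min(1,\,d^{1/4}/\Delta+d^{3/2}/\Delta^2)$ for symmetric laws. The corresponding estimates of M\'eliot and Nikeghbali have constants that grow faster than exponentially in $d$. The main tool is a multi-dimensional Esseen smoothing inequality with optimal remainder, which rests on a bound for the Gaussian mean curvature of convex polytopes. As applications, we remove the factor $d^{1/4}$ from the known bound for bounded vectors with a dependency graph, and we obtain the central limit theorem on convex sets for $n$ symmetric sub-exponential summands as soon as $d=o(n^{2/3})$.
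\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $Y$ be a random vector in $\R^d$ whose law $\mu$ is expected to be close to the standard Gaussian law $\gamma$. A natural measure of the error is the \emph{convex distance}
$$\dc(Y,\gamma)=\dc(\mu,\gamma)=\sup_{S\text{ convex Borel}}|\mu(S)-\gamma(S)|.$$
In many models (random matrices, random graphs, Markov chains), $Y$ is not given as a sum of independent vectors, and what one knows is an estimate of its Laplace transform or of its cumulants. M\'eliot and Nikeghbali \cite{MN22} showed how to bound $\dc(Y,\gamma)$ from such information when $d$ is fixed. The purpose of this article is to find the optimal form of these bounds, in all dimensions at once. We first fix the notation and the hypotheses, and we recall what is known. Our results are described in Subsection \ref{subsec:outline}.

\subsection{Notational conventions}
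The letters $c,C,C_0,\ldots$ denote positive absolute constants. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ if $a\lesssim b\lesssim a$. \emph{No implicit constant depends on $d$.} The Euclidean norm of $\R^d$ or $\C^d$ is $|\cdot|$, the form $\scal{z}{w}=\sum_j z_jw_j$ is bilinear, and $B_R$ is the closed centered ball of radius $R$ in $\R^d$. The operator and Hilbert--Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_\HS$. The vector $G$ has law $\gamma$ and density $\varphi$. We shall use the classical fact that the total variation distance between $\NN(0,\Sigma)$ and $\gamma$ is $\lesssim\|\Sigma-I_d\|_\HS$.

The \emph{spectrum} of a function is the support of its Fourier transform, in the sense of distributions. We set
$$\|\mu-\gamma\|_R=\sup\big\{|\mu(f)-\gamma(f)|\;:\;f:\R^d\to[-1,1]\text{ continuous, with spectrum in }B_R\big\},$$
and
$$\eta_d(R)=\frac{d^{1/4}}{R}+\frac{d^{3/2}}{R^2}.$$

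\subsection{Residues and cumulants}
The \emph{residue} of $Y$ is the function
$$\psi_Y(z)=\E\big[\e^{\scal{z}{Y}}\big]\,\e^{-\scal{z}{z}/2},\qquad z\in\C^d.$$
Any hypothesis on $\psi_Y$ in a domain includes the absolute convergence of the expectation there. A sequence $(X_n)$ is mod-Gaussian convergent in the Laplace sense with parameters $t_nK$, where $t_n\to\infty$ and $K$ is positive definite, if the functions $\E[\e^{\scal{z}{X_n}}]\,\e^{-t_n\scal{z}{Kz}/2}$ converge locally uniformly on $\C^d$, or on a multi-strip around the origin. The residues of $Y_n=(t_nK)^{-1/2}X_n$ are then bounded on complex balls of radius proportional to $\sqrt{t_n}$.

Our second hypothesis is the condition of Statulevi\v{c}ius (see the survey \cite{DJS}), imposed in every direction. We denote by $\kappa_r$ the $r$-th cumulant of a real variable, or the $r$-th cumulant tensor of a vector.

\begin{definition}[Bound on cumulants]
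A random vector $Y$ with moments of all orders satisfies $(S_\Delta)$ if $\E[Y]=0$, $\cov(Y)=I_d$, and $|\kappa_r(\scal{u}{Y})|\le r!\,\Delta^{2-r}$ for all $r\ge3$ and all unit vectors $u\in\R^d$.
\end{definition}

\subsection{Earlier results}
For a mod-Gaussian convergent sequence, \cite[Theorem 2.17]{MN22} gives $\dc(Y_n,\gamma)=O(t_n^{-1/2})$, with a constant that contains the factor $(d+1)^{3d/2}$. Under bounds on joint cumulants, and in particular for dependency graphs, \cite[Theorems 4.8 and 4.13]{MN22} give the correct rate in $n$, with an unspecified dependence on $d$. All these results come from a smoothing inequality \cite[Corollary 2.14]{MN22} of the type studied in \cite{BR10}. Its main term carries a factor $(d+1)^{(d+1)/2}$, and its remainder has order $d^2/R$ for frequencies in $[-R,R]^d$.

Much more is known when $Y=\sum_i A_i$ has independent centered summands and covariance $I_d$. Ball \cite{Bal93} and Nazarov \cite{Naz03} proved that the largest Gaussian perimeter of a convex set has order $d^{1/4}$. This factor appears in the bound $Cd^{1/4}\sum_i\E|A_i|^3$ of Bentkus \cite{Ben05}, and in the fourth moment bounds of \cite{FK,CYZ26}. It was recently removed by Ling \cite{Lin26} and by Zhilova \cite{Zhi26}. The latter obtains the bound $C(\sum_i\E|A_i|^4)^{1/2}$, and shows that $d/\sqrt n$ is the optimal rate for $n$ i.i.d.\ summands with bounded coordinates. Both proofs resample the summands and use their independence. For bounded summands with a dependency graph, the best estimate that we know of is due to Fang \cite{Fan16}, and it contains the factor $d^{1/4}$. Finally, one-sided approximations of convex sets by polynomials, with degree polynomial in $d$, are constructed in \cite{KSV26}.

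\subsection{Main results and outline of the article}\label{subsec:outline}
In Section \ref{sec:smoothing}, we prove that every probability measure $\mu$ on $\R^d$ satisfies
$$\dc(\mu,\gamma)\le 3\,\|\mu-\gamma\|_R+C\,\eta_d(R)$$
(Theorem \ref{thm:smoothing}). The usual argument, with a radial kernel and Ball's bound, only gives the remainder $d^{5/4}/R$. We use instead a noise that is flattened along the nearby boundary of the convex set. The term $d^{1/4}/R$ then comes from the perimeter, and the term $d^{3/2}/R^2$ from the mean curvature.

In Section \ref{sec:speed}, we bound $\|\mu-\gamma\|_R$ in terms of the residue, with no loss in the dimension. This leads to our two Berry--Esseen estimates (Theorems \ref{thm:general} and \ref{thm:cumulants}):
\begin{align*}
\dc(Y,\gamma)&\lesssim \frac{M+d^{1/4}}{R}+\frac{d^{3/2}}{R^2}&&\text{if }|\psi_Y(z)|\le M\text{ for }|z|<R;\\
\dc(Y,\gamma)&\lesssim \|\kappa_3(Y)\|_\HS+\frac{d^{1/4}}{\Delta}+\frac{d^{3/2}}{\Delta^2}&&\text{if $Y$ satisfies }(S_\Delta).
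\end{align*}
The second one implies $\dc(Y,\gamma)\lesssim d/\Delta$. In Section \ref{sec:optimal}, we prove matching lower bounds for all values of $d$, $R$ and $\Delta$ (Theorem \ref{thm:optimal}).

Section \ref{sec:examples} contains applications. We remove the factor $d^{1/4}$ from Fang's bound for dependency graphs (Theorem \ref{thm:graphs}). We also show that the constant of \cite[Theorem 4.8]{MN22} grows at most like $d\log d$, which is optimal up to the logarithm (Theorem \ref{thm:joint}).

Let us state the limits of these results. Section \ref{sec:speed} needs the Laplace transform, whereas \cite[Theorem 2.17]{MN22} also holds under a hypothesis on the Fourier transform alone. We do not recover the bounds of \cite{Lin26,Zhi26} for independent summands with few moments, and we do not consider large deviations.

\section{An optimal smoothing inequality}\label{sec:smoothing}

By a \emph{polytope} we mean a compact convex polytope with non-empty interior. In the definition of $\dc(\mu,\gamma)$, it suffices to consider polytopes. Indeed, a convex Borel set is approximated in $(\mu+\gamma)$-measure by the convex hulls of its compact subsets, and a non-empty compact convex set is a decreasing intersection of polytopes. We first bound the curvature of a polytope (Subsection \ref{subsec:curvature}). We deduce that its normal line varies slowly (Subsection \ref{subsec:normal}), and we then use this line to orient the smoothing (Subsection \ref{subsec:flat}).

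\subsection{Gaussian area and curvature of polytopes}\label{subsec:curvature}
Let $P$ be a polytope with support function $h_P$. For a face $F$, we put $|F|=\int_F\varphi\,d\HH^{\dim F}$. If $F$ is a facet, $h_F$ denotes the value of $h_P$ at its outer unit normal. If $E$ is a ridge (a face of codimension $2$), its outer unit normals form an arc $\mathcal{A}_E$, of length $\alpha_E$.

\begin{lemma}\label{lem:curvature}
For every polytope, with sums over the facets $F$ and the ridges $E$,
$$\sum_F|F|\lesssim d^{1/4},\qquad \sum_F|h_F|\,|F|\lesssim\sqrt d,\qquad \sum_E\alpha_E\,|E|\lesssim\sqrt d.$$
\end{lemma}

\begin{proof}
The first bound is Ball's theorem, and for the first two we follow the method of \cite{Naz03}. By the divergence theorem and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:div}
\sum_F h_F\,|F|=\int_P(d-|x|^2)\,d\gamma\le\sqrt{2d\,\gamma(P)}.
\end{equation}
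Set $m_k(h)=\int_0^\infty t^k\e^{-ht-t^2/2}\,dt$. Sorting the points outside $P$ according to their nearest point in $P$ gives
\begin{equation}\label{eq:prisms}
\sum_F|F|\,m_0(h_F)+\sum_E|E|\int_{\mathcal A_E}m_1(h_P(u))\,du\le1.
\end{equation}
We have $m_k(h)\gtrsim(1+h_+)^{-k-1}$ for $k\in\{0,1\}$, and $m_0(h)\ge|h|$ for $h\le0$. Hence $\sum_F|h_F||F|\le\sqrt{2d}+2$. It follows that the facets with $h_F>d^{1/4}$ have total area $\lesssim d^{1/4}$. By \eqref{eq:prisms}, so do the other facets.

We turn to $\kappa(P)=\sum_E|E|\int_{\mathcal A_E}du$. By \eqref{eq:prisms}, the normals $u$ with $h_P(u)\le2d^{1/4}$ contribute $\lesssim\sqrt d$. Choose a polytope $Q$ with $B_{d^{1/4}}\subset Q\subset B_{2d^{1/4}}$, and let $P'$ be the convex hull of $P\cup Q$. A normal $u$ with $h_P(u)>2d^{1/4}$ exposes the same face in $P$ and in $P'$, so these normals contribute at most $\kappa(P')$. Let $S=\sum_F|F|$, the sums being now over the facets of $P'$. The nearest point decomposition gives, as $t\downarrow0$,
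$$\gamma(P'+B_t)=\gamma(P')+tS+\frac{t^2}{2}\Big(\kappa(P')-\sum_Fh_F|F|\Big)+o(t^2).$$
This function of $t$ is log-concave by the Pr\'ekopa--Leindler inequality. Therefore,
$$\kappa(P')\le\sum_Fh_F|F|+\frac{S^2}{\gamma(P')}.$$
All facets of $P'$ have $h_F\ge d^{1/4}$, so \eqref{eq:div} gives $S\le d^{-1/4}\sqrt{2d\,\gamma(P')}$. We conclude that $\kappa(P')\le\sqrt{2d}+2\sqrt d$.
\end{proof}

Write $P=\bigcap_i\{\ell_i\le0\}$, where $\ell_i(x)=\scal{x}{\nu_i}-h_i$ and the $\nu_i$ are distinct unit vectors. We set
$$\rho(x)=\max_i\ell_i(x),\qquad \nu(x)=\nu_i\ \text{ for the least $i$ such that }\ell_i(x)=\rho(x).$$
Let $\alpha_{ij}\in(0,\pi]$ be the angle between $\nu_i$ and $\nu_j$, and let $W_{ij}=\{\ell_i=\ell_j=\rho\}$.

\begin{lemma}\label{lem:shells}
For all $u>0$ and $\lambda\geq1$,
\begin{gather}
\gamma(|\rho|\le u)\lesssim u\,d^{1/4},\qquad \int_{\{|\rho|\le u\}}|\scal{x}{\nu(x)}|\,d\gamma\lesssim u\sqrt d,\label{eq:shell}\\
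\sum_{i<j}\sin\alpha_{ij}\int_{W_{ij}\cap\{|\rho|\le u\}}\varphi\,d\HH^{d-1}\lesssim u\sqrt d,\label{eq:walls}\\
\gamma(\lambda P\setminus\lambda^{-1}P)\lesssim\sqrt d\,\log\lambda.\label{eq:dilation}
\end{gather}
\end{lemma}

\begin{proof}
The sets $P_t=\{\rho\le t\}$ with $t>\min\rho$ are polytopes, and $|\nabla\rho|=1$ almost everywhere. So \eqref{eq:shell} follows from the coarea formula and Lemma \ref{lem:curvature}.

In \eqref{eq:walls}, we may omit the pairs with $\alpha_{ij}=\pi$. The gradient of $\rho$ along $W_{ij}$ has norm $\cos(\alpha_{ij}/2)$, so the left-hand side equals
$$\int_{-u}^u\sum_{i<j}2\sin\frac{\alpha_{ij}}2\int_{W_{ij}\cap\{\rho=t\}}\varphi\,d\HH^{d-2}\,dt.$$
Three distinct unit vectors are affinely independent, so each set $\{\ell_i=\ell_j=\ell_k\}$ has codimension $2$. Hence, for all but finitely many $t$, those sets $W_{ij}\cap\{\rho=t\}$ which have dimension $d-2$ are distinct ridges of $P_t$, with angles $\alpha_{ij}$. Lemma \ref{lem:curvature} applies again.

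Finally, $\lambda P\setminus\lambda^{-1}P$ is swept by the facets of $\e^sP$ for $|s|\le\log\lambda$, and such a facet $F$ moves with normal speed $|h_F|$. This gives \eqref{eq:dilation}.
\end{proof}

\subsection{Variation of the normal line}\label{subsec:normal}
In a thin polytope, the vector $\nu$ is reversed over a short distance. The line that it spans is more stable, and we now estimate its variation along the Gaussian rotation of Maurey and Pisier (compare with \cite{Led94}). Let $U,V$ be independent with law $\gamma$, and set
$$X_\theta=U\cos\theta+V\sin\theta,\qquad V_\theta=-U\sin\theta+V\cos\theta,\qquad a_\theta=\scal{V_\theta}{\nu(X_\theta)}.$$
For each $\theta$, the pair $(X_\theta,V_\theta)$ has the law of $(U,V)$. In particular, $a_\theta$ is a standard normal variable independent of $X_\theta$. Let $\Pi_\theta$ be the orthogonal projection on the line $\R\,\nu(X_\theta)$. We fix $\tau\in(0,1]$ and put
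$$\omega=\|\Pi_\tau-\Pi_0\|+|\Pi_\tau V_\tau-\Pi_0V_0|,\qquad a^*=\sup_{0\le\theta\le\tau}|a_\theta|.$$

\begin{lemma}\label{lem:rice}
For every $L\ge1$,
$$\E\big[(1+a^*)\min(1,\omega)\,1_{|\rho(X_\tau)|\le L\tau(1+a^*)}\big]\lesssim L\tau^2\sqrt d.$$
\end{lemma}

\begin{proof}
Almost surely, the path $(X_\theta)$ meets the walls $W_{ij}$ finitely often, transversally, and one at a time. Let $\mathfrak m$ be the total variation measure on $[0,\tau]$ of $\theta\mapsto(\Pi_\theta,\Pi_\theta V_\theta)$, for the norm used in $\omega$. Set $b_\theta=\max(|a_{\theta-}|,|a_{\theta+}|)$ and $J=\{\theta:b_\theta\ge a^*-1\}$.

We claim that $\mathfrak m(J)\ge\min(1,\omega)$. This is clear if $J=[0,\tau]$. Otherwise, the function $\max(|a_\theta|,a^*-1)$ has oscillation $1$. Its variation is carried by $J$, and it is dominated by $\mathfrak m$ because $|a_\theta|=|\Pi_\theta V_\theta|$. This proves the claim.

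The derivative of $\rho(X_\theta)$ is $a_\theta$. So, on the event of the statement, $|\rho(X_\theta)|\le2L\tau(1+a^*)$ on all of $[0,\tau]$. As $1+a^*\le2+b_\theta$ on $J$, the variable to be integrated is at most
\begin{equation}\label{eq:variation}
\int_0^\tau(2+b_\theta)\,1_{|\rho(X_\theta)|\le2L\tau(2+b_\theta)}\,\mathfrak m(d\theta).
\end{equation}
Between two crossings, $\mathfrak m(d\theta)=|\scal{X_\theta}{\nu(X_\theta)}|\,d\theta$. By \eqref{eq:shell} and the independence of $a_\theta$ and $X_\theta$, this part of \eqref{eq:variation} has expectation $\lesssim L\tau^2\sqrt d$.

For the jumps, we use Rice's formula, which here is the flux formula for the measure-preserving flow $(X_\theta,V_\theta)$. If $W$ lies in a hyperplane with unit normal $w$, and if $f\ge0$, then
$$\E\sum_{\theta\in[0,\tau]:\,X_\theta\in W}f(X_\theta,V_\theta)=\tau\int_W\E\big[f(x,V)\,|\scal{V}{w}|\big]\,\varphi(x)\,d\HH^{d-1}(x).$$
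There is no jump at $W_{ij}$ if $\alpha_{ij}=\pi$. Otherwise, let $\chi$ be the norm of the projection of the velocity on the plane spanned by $\nu_i$ and $\nu_j$. The jump is at most $(1+\chi)\sin\alpha_{ij}$, and both $b_\theta$ and the normal velocity are at most $\chi$. On the right-hand side of Rice's formula, $\chi$ is the norm of a standard planar Gaussian vector, whatever $i$ and $j$ are. By \eqref{eq:walls}, the jumps therefore contribute
$\lesssim\tau\,\E[\chi(1+\chi)(2+\chi)^2]\,L\tau\sqrt d\lesssim L\tau^2\sqrt d$.
\end{proof}

\begin{proposition}[Thickness of the tangential shell]\label{prop:key}
For every $L\ge1$,
$$\PP[0<\rho(X_\tau)\le L\tau\omega]\lesssim L^2\tau^2\sqrt d.$$
\end{proposition}

\begin{proof}
Since $\omega\le2(1+a^*)$, the part of the event where $\omega\ge1/L$ is handled by Lemma \ref{lem:rice} and Markov's inequality. Write $X=X_\tau$. It remains to consider
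$$\mathcal S=\{0<\rho(X)\le L\tau\omega\le\tau\}.$$
We condition on $U$. Then $X$ has the density $f$ of $\NN(U\cos\tau,\sin^2\!\tau\,I_d)$, and
$$V=\frac{X-U\cos\tau}{\sin\tau},\qquad V_\tau=\frac{X\cos\tau-U}{\sin\tau}$$
are functions of $X$. The open set where $\ell_i>0$ and $\ell_i>\ell_j$ for all $j\ne i$ is stable under translation by $\R_+\nu_i$. It is thus a union of parallel half-lines $\{x_0+t\nu_i:t>0\}$, on which $\rho=\rho(x_0)+t$ with $\rho(x_0)\ge0$.

Fix such a half-line which meets $\mathcal S$, so that $\rho(x_0)\le\tau$. Along it, $\Pi_\tau$ is constant, and $\omega$ is Lipschitz with constant
$$\frac{|\nu_i\cos\tau-\Pi_0\nu_i|}{\sin\tau}\le\frac{2\|\Pi_\tau-\Pi_0\|+\tau^2}{\tau}.$$
The maximum $\omega^*$ of $\omega$ for $t\in[0,\tau]$ therefore satisfies $\omega^*\le3\omega(t)+\tau^2$ for each such $t$. The trace of $\mathcal S$ on the half-line lies in $\{t\le\tau\min(1,L\omega^*)\}$, and
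$$\tau\max_{[0,\tau]}f\le\int_0^\tau(f+\tau|f'|)\,dt\le\int_0^\tau\big(1+2|\scal{V}{\nu_i}|\big)f\,dt.$$
Integrating over the half-lines and over $U$, we obtain
$$\PP[\mathcal S]\le\E\Big[\min\big(1,L(3\omega+\tau^2)\big)\,\big(1+2|\scal{V}{\nu(X)}|\big)\,1_{0<\rho(X)\le2\tau}\Big].$$
Now $V=V_\tau\cos\tau+X\sin\tau$, so $|\scal{V}{\nu(X)}|\le|a_\tau|+\tau|\scal{X}{\nu(X)}|$. Hence
$$\PP[\mathcal S]\lesssim L\,\E\big[(1+a^*)\min(1,\omega)1_{|\rho(X)|\le2\tau}\big]+L\tau^2+\tau\,\E\big[|\scal{X}{\nu(X)}|1_{|\rho(X)|\le2\tau}\big],$$
and we conclude by Lemma \ref{lem:rice} and \eqref{eq:shell}.
\end{proof}

\subsection{Smoothing by a flat noise}\label{subsec:flat}
The error made by smoothing a convex set can be bounded pointwise by using two copies of the noise.

\begin{lemma}\label{lem:twopoints}
Let $x\mapsto H(x)$ be a measurable map with values in a finite set of closed half-spaces that contain $P$. Fix $x\in\R^d$, and let $x_1-x$ and $x_2-x$ be independent, with the same symmetric law. Then
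$$\big|1_P(x)-\PP[x_1\in P]\big|\le2\,\PP[x_1\notin P,\ x_2\in H(x_1)].$$
\end{lemma}

\begin{proof}
A half-space that contains $x$ contains $x_j$ with probability at least $1/2$. If $x\in P$, then $x\in H(x_1)$, so the right-hand side is at least $\PP[x_1\notin P]$. If $x\notin P$, then $\PP[x_1\notin P]\ge1/2$, so the right-hand side is at least $2\,\PP[x_1\notin P]\,\PP[x_2\in P]\ge\PP[x_1\in P]$.
\end{proof}

Fix a polytope $P$ and parameters $\sigma\in(0,1/2]$ and $T>0$, and put $\lambda=\sqrt{1+\sigma^2}$. \emph{In the rest of this section, $\ell_i$, $\rho$ and $\nu$ are those of the dilated polytope $\lambda P$.} We define
$$H(x)=\{x':\ell_i(\lambda x')\le0\}\supset P\qquad\text{when }\nu(x/\lambda)=\nu_i.$$
Let $Z_0,Z_1,Z_2$ be identically distributed symmetric random vectors. Let $\zeta_1,\zeta_2$ be real variables with density proportional to $t^{-4}\sin^4(Tt/4)$; this density has spectrum in $[-T,T]$ and variance $\lesssim T^{-2}$. All five variables are independent. Starting from $x\in\R^d$, we set
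\begin{equation}\label{eq:noise}
y=x+Z_0,\qquad e=\nu(y/\lambda),\qquad x_j=x+\Pi^\perp Z_j+\zeta_j\,e\quad(j=1,2),
\end{equation}
where $\Pi^\perp$ is the orthogonal projection on $e^\perp$.

\begin{lemma}\label{lem:gaussian}
If the $Z_j$ have law $\NN(0,\sigma^2I_d)$, and if $x$ is chosen independently with law $\gamma$, then
$$\PP[x_1\notin P,\ x_2\in H(x_1)]\lesssim\sigma^2\sqrt d+\frac{d^{1/4}}{T}+\frac1{\sigma^2T^2}.$$
\end{lemma}

\begin{proof}
Set $U=y/\lambda$, which has law $\gamma$, and
$$v=\frac{\sigma^2}{\lambda^2},\qquad w=v+\sigma^2,\qquad\beta=\frac{\sigma^2}{w}.$$
Given $U$, the law of $x$ is $\NN(U/\lambda,vI_d)$. Gaussian conditioning in $e^\perp$ allows us to write
\begin{equation}\label{eq:x2}
x_2=x_1-\beta\,\Pi^\perp(x_1-U/\lambda)+\Pi^\perp Z'+(\zeta_2-\zeta_1)\,e,
\end{equation}
where $Z'$ has law $\NN(0,(\sigma^2+\beta v)I_d)$ and is independent of $(U,\zeta_1,\zeta_2,x_1)$.

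Given $(U,\zeta_1,\zeta_2)$, the vector $x_1$ is Gaussian with mean $U/\lambda+\zeta_1e$, variance $v$ along $e$, and variance $w$ in the directions of $e^\perp$. Its density is at most $\sqrt{w/v}\,\exp(\zeta_1^2/2\sigma^2)$ times the density of $\NN(U/\lambda,wI_d)$. Moreover $w/v\le3$ and $\PP[|\zeta_1|>\sigma]\lesssim(\sigma T)^{-2}$. It therefore suffices to prove the estimate when $x_1=U/\lambda+\sqrt w\,V$, with $V$ of law $\gamma$ and independent of the other variables, and $x_2$ is still given by \eqref{eq:x2}.

Define $\tau\asymp\sigma$ by $\cos\tau=\lambda^{-2}$. Then $\sqrt w=\lambda\sin\tau$. With the notation of Subsection \ref{subsec:normal} and $X=X_\tau$, we have $x_1=\lambda X$ and $\Pi^\perp=I_d-\Pi_0$. Using $V=X\sin\tau+V_\tau\cos\tau$ and $1-\beta\sin^2\tau=\lambda^{-2}$, we rewrite \eqref{eq:x2} as
$$\lambda x_2=X-\beta\lambda^2\sin\tau\,(V_\tau\cos\tau-\Pi_0V_0)+\lambda\,\Pi^\perp Z'+\lambda(\zeta_2-\zeta_1)\,e.$$
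We take the scalar product with $\nu(X)$. Notice that
$$|\scal{V_\tau\cos\tau-\Pi_0V_0}{\nu(X)}|\le\omega+\tau^2|a_\tau|,\qquad|\Pi^\perp\nu(X)|\le\omega.$$
Thus the event $x_2\in H(x_1)$ implies
$$\rho(X)\le C\tau\omega\,(1+|\xi|)+C\big(\tau^3|a_\tau|+|\zeta_1|+|\zeta_2|\big),$$
where $\xi$ is a standard normal variable independent of $(U,V)$.

The event $x_1\notin P$ implies that $\rho(X)>0$ or that $X\in\lambda P\setminus\lambda^{-1}P$. By \eqref{eq:dilation}, the second case has probability $\lesssim\sigma^2\sqrt d$. In the first case, $\rho(X)$ is positive and at most twice one of the two terms above. For the first term, Proposition \ref{prop:key}, applied conditionally on $\xi$, gives a probability $\lesssim\tau^2\sqrt d$. The second term is independent of $X$, so \eqref{eq:shell} gives a probability $\lesssim d^{1/4}(\tau^3+1/T)$.
\end{proof}

\begin{lemma}\label{lem:kernel}
For all $\sigma,T>0$ with $\sigma^2T^2\ge4d$, there is an even probability density $p_{\sigma,T}$ with spectrum in $B_T$, at total variation distance at most $\e^{-\sigma^2T^2/16}$ from $\NN(0,\sigma^2I_d)$.
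\end{lemma}

\begin{proof}
Let $g$ be the square root of the Gaussian density, $g_T$ its orthogonal projection in $L^2(\R^d)$ on the functions with spectrum in $B_{T/2}$, and $u=g_T/\|g_T\|_2$. By Plancherel's theorem,
$$\|g-g_T\|_2^2=\PP[|G|>\sigma T]\le2^{d/2}\e^{-\sigma^2T^2/4}\le\e^{-\sigma^2T^2/8}.$$
We take $p_{\sigma,T}=u^2$, and we note that $\frac12\|g^2-u^2\|_1\le\frac12\|g-u\|_2\|g+u\|_2=\|g-g_T\|_2$.
\end{proof}

\begin{theorem}[Smoothing inequality]\label{thm:smoothing}
For every probability measure $\mu$ on $\R^d$ and every $R>0$,
$$\dc(\mu,\gamma)\le3\,\|\mu-\gamma\|_R+C\left(\frac{d^{1/4}}{R}+\frac{d^{3/2}}{R^2}\right).$$
\end{theorem}

\begin{proof}
Take $T=R/4$ and $\sigma^2=4d/T^2+d^{-1/4}/T$. Then $\sigma^2T^2\ge4d$, and both $\sigma^2\sqrt d$ and $(\sigma T)^{-2}$ are $\lesssim\eta_d(R)$. We may assume that $\eta_d(R)$ is small, so that $\sigma\le1/2$. Given a polytope $P$, we perform the construction \eqref{eq:noise} with vectors $Z_j$ of density $p=p_{\sigma,T}$, and we set
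$$f(x)=\PP[x_1\in P],\qquad g(x)=\PP[x_1\notin P,\ x_2\in H(x_1)].$$
Lemma \ref{lem:twopoints}, applied conditionally on $Z_0$, gives $|1_P-f|\le2g$ everywhere. Lemmas \ref{lem:gaussian} and \ref{lem:kernel} give $\gamma(g)\lesssim\eta_d(R)$.

For a fixed $e$, the vector $\Pi^\perp Z_1+\zeta_1e$ has a bounded continuous density $p_e$ with spectrum in $B_{\sqrt2T}$. The density of $(y,x_1,x_2)$ is
$$p(y-x)\,p_e(x_1-x)\,p_e(x_2-x),\qquad e=\nu(y/\lambda).$$
For fixed $(y,x_1,x_2)$, this is a continuous integrable function of $x$ with spectrum in $B_{4T}$. So $f$ and $g$ are continuous (by Scheff\'e's lemma) and have spectrum in $B_R$ (by Fubini's theorem). They take their values in $[0,1]$, whence
$$|\mu(P)-\gamma(P)|\le|\mu(f)-\gamma(f)|+2\mu(g)+2\gamma(g)\le3\,\|\mu-\gamma\|_R+4\gamma(g).\qedhere$$
\end{proof}

\section{Estimates on the speed of convergence}\label{sec:speed}

We now control the term $\|\mu-\gamma\|_R$. If $\mu$ has a density with respect to $\gamma$, then $\psi_Y$ is the Segal--Bargmann transform \cite{Bar61} of this density. This transform is an isometry from $L^2(\gamma)$ into $L^2(\gamma_\C)$, where $\gamma_\C(dz)=\pi^{-d}\e^{-|z|^2}dz$ on $\C^d$. In Subsection \ref{subsec:residue} we localise this isometry to a ball, and in Subsection \ref{subsec:cumulants} we apply the result to the method of cumulants.

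\subsection{Normal approximation from the residue}\label{subsec:residue}
We set
$$\delta_R(Y)^2=\int_{|z|<R}|\psi_Y(z)-1|^2\,\gamma_\C(dz).$$
Let $H_\alpha$ be the Hermite polynomials, defined by $\e^{\scal{z}{y}-\scal zz/2}=\sum_\alpha H_\alpha(y)z^\alpha/\alpha!$. Thus $\psi_Y(z)=\sum_\alpha\E[H_\alpha(Y)]z^\alpha/\alpha!$. The monomials are orthogonal on the ball, and
$$\int_{|z|<R}|z^\alpha|^2\,d\gamma_\C=\alpha!\,w_{|\alpha|},\qquad w_k=\PP[\Gamma_{d+k}<R^2],$$
where $\Gamma_m$ is a sum of $m$ independent standard exponential variables. Put $v_k^2=\sum_{|\alpha|=k}\E[H_\alpha(Y)]^2/\alpha!$. Then
\begin{equation}\label{eq:poincare}
\delta_R(Y)^2=\sum_{k\ge1}w_kv_k^2\le\sum_{k\ge1}k\,w_{k-1}v_k^2=\int_{|z|<R}|\nabla\psi_Y|^2\,d\gamma_\C.
\end{equation}

\begin{proposition}[Convex distance and residue]\label{prop:residue}
If $\psi_Y$ is defined for $|z|<R$, then
$$\dc(Y,\gamma)\lesssim\delta_R(Y)+\eta_d(R).$$
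Moreover, if $R^2\ge4d$, then $\|\mu-\gamma\|_{R/100}\le\sqrt3\,\delta_R(Y)$.
\end{proposition}

\begin{proof}
If $R^2<4d$, then $\eta_d(R)\ge1/4$ and there is nothing to prove. By Theorem \ref{thm:smoothing}, it thus suffices to prove the second claim. Let $T=R/100$, and let $f$ be continuous with $|f|\le1$ and spectrum in $B_T$. By the Paley--Wiener--Schwartz and Phragm\'en--Lindel\"of theorems, $f$ extends to an entire function with $|f(x+\I y)|\le\e^{T|y|}$. Put $f_\alpha=\E[f(G)H_\alpha(G)]$ and $u_k^2=\sum_{|\alpha|=k}f_\alpha^2/\alpha!$, so that $\sum_ku_k^2\le1$.

For $y\in\R^d$, the function $t\mapsto\E[f(ty+\sqrt{1-t^2}\,G)]$ is entire, since $G$ is symmetric. On $|t|\le2$, it is bounded by $\e^{2T|y|}\,\E[\e^{3T|G|}]$. By Mehler's formula, its $k$-th Taylor coefficient is $\sum_{|\alpha|=k}f_\alpha H_\alpha(y)/\alpha!$. We have $\E[\e^{2T|Y|}]<\infty$, because $|Y|\le2\max_u\scal uY$ for a finite set of unit vectors $u$. So Cauchy's estimates allow us to integrate the series at $t=1$ term by term against $\mu$, and
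$$|\mu(f)-\gamma(f)|\le\sum_{k\ge1}u_kv_k\le\delta_R(Y)\,\Big(\sum_{k\ge1}\frac{u_k^2}{w_k}\Big)^{1/2}.$$

If $k\le R^2/4$, then $w_k\ge1/2$ by Markov's inequality, so these indices contribute at most $2$ to the last sum. Let now $k>R^2/4\ge d$. The entire function $\E[f(G+z)]=\sum_\alpha f_\alpha z^\alpha/\alpha!$ is bounded by $\e^{T|z|}$. Its homogeneous part of degree $k$ is therefore bounded by $(\e T|z|/k)^k$, and
$$u_k^2\le\Big(\frac{\e T}{k}\Big)^{2k}\int|z|^{2k}\,d\gamma_\C\le\Big(\frac{2\e^2T^2}{k}\Big)^k.$$
On the other hand,
$$w_k\ge\e^{-R^2}\frac{R^{2(d+k)}}{(d+k)!}\ge\e^{-4k}\Big(\frac{d}{d+k}\Big)^d\Big(\frac{R^2}{2k}\Big)^k\ge\Big(\frac{R^2}{2\e^5k}\Big)^k.$$
Hence $u_k^2/w_k\le(4\e^7\,10^{-4})^k\le2^{-k}$, and the whole sum is at most $3$.
\end{proof}

\begin{theorem}[Berry--Esseen estimate for mod-Gaussian vectors]\label{thm:general}
Let $X$ be a random vector in $\R^d$, $K$ a positive definite matrix, and $t,b>0$. Suppose that
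$$\Big|\E\big[\e^{\scal zX}\big]\,\e^{-t\scal{z}{Kz}/2}\Big|\le M\qquad\text{for all }z\in\C^d\text{ with }|K^{1/2}z|<b.$$
Then
$$\dc\Big(\frac{X}{\sqrt t},\,\NN(0,K)\Big)\lesssim\frac{M+d^{1/4}}{b\sqrt t}+\frac{d^{3/2}}{b^2t}.$$
\end{theorem}

\begin{proof}
The convex distance is invariant under invertible linear maps, so we consider $Y=(tK)^{-1/2}X$. With $R=b\sqrt t$, we have $|\psi_Y|\le M$ for $|z|<R$, hence $|\nabla\psi_Y|\le2M/R$ for $|z|<R/2$. By \eqref{eq:poincare}, $\delta_{R/2}(Y)\le2M/R$, and Proposition \ref{prop:residue} applies.
\end{proof}

\subsection{The method of cumulants}\label{subsec:cumulants}
Under $(S_\Delta)$, the residue can be as large as $\e^{c\Delta^2}$ on a ball of radius comparable to $\Delta$, but its $L^2$ norm remains under control.

\begin{theorem}[Berry--Esseen estimate from cumulants]\label{thm:cumulants}
If $Y$ satisfies $(S_\Delta)$, then
$$\dc(Y,\gamma)\lesssim\|\kappa_3(Y)\|_\HS+\frac{d^{1/4}}{\Delta}+\frac{d^{3/2}}{\Delta^2}.$$
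In particular, $\dc(Y,\gamma)\lesssim d/\Delta$.
\end{theorem}

\begin{proof}
By a theorem of Banach, the norm of a symmetric multilinear form on a Euclidean space is attained on the diagonal. Separating real and imaginary parts, we get for complex vectors
$$|\kappa_r(Y)[z_1,\ldots,z_r]|\le2^{r/2}\,r!\,\Delta^{2-r}\,|z_1|\cdots|z_r|.$$
In particular, $\|\kappa_3(Y)\|_\HS^2=\sum_{i,j}|\kappa_3(Y)[e_i,e_j,\cdot\,]|^2\lesssim d^2/\Delta^2$, where $(e_i)$ is the canonical basis. So the second claim follows from the first. For the first claim, we may assume that the right-hand side is smaller than a suitable absolute constant.

In each direction, the series of cumulants converges on the disc of radius $\Delta$, and so does the series of moments. Hence $\psi_Y=\e^h$ for $|z|\le\Delta/2$, where $h=\sum_{r\ge3}h_r$ and $h_r(z)=\kappa_r(Y)[z,\ldots,z]/r!$. On this ball,
$$\|\nabla^2h(z)\|\lesssim\frac{|z|}{\Delta},\qquad|\nabla(h-h_3)(z)|\lesssim\frac{|z|^3}{\Delta^2}.$$
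We choose $R=c\Delta$ so that $\|\nabla^2h\|\le1/2$ for $|z|<R$. By our assumption, $R^2\ge4d$.

For $s\in[0,2]$, let $\pi_s$ be the probability measure on the ball $\{|z|<R\}$ with density proportional to $\e^{s\Re h(z)-|z|^2}$. Its potential has real Hessian at least the identity. By the Brascamp--Lieb inequality \cite{BL76}, $\var_{\pi_s}(g)\le\pi_s(|\nabla g|^2)$ for every smooth real function $g$. Set $m(s)=\pi_s(|\nabla h|^2)$. The real gradients of $\Re h$ and of $|\nabla h|^2$ both have norm at most $|\nabla h|$. Therefore,
$$m'(s)=\cov_{\pi_s}(|\nabla h|^2,\Re h)\le m(s),$$
and $m(s)\le\e^2m(0)$. The function $\Lambda(s)=\log\pi_0(\e^{s\Re h})$ satisfies $\Lambda(0)=0$, $\Lambda'(0)=\Re h(0)=0$ by the mean value property, and $\Lambda''\le m$. Using \eqref{eq:poincare}, we obtain
$$\delta_R(Y)^2\le\e^{\Lambda(2)}\,m(2)\le\e^{2\e^2m(0)+2}\,m(0).$$
Finally, $\pi_0\le2\gamma_\C$, $\int|\nabla h_3|^2d\gamma_\C=\frac12\|\kappa_3(Y)\|_\HS^2$ and $\int|z|^6d\gamma_\C\le6d^3$. So $m(0)\lesssim\|\kappa_3(Y)\|_\HS^2+d^3/\Delta^4\lesssim1$, and Proposition \ref{prop:residue} ends the proof.
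\end{proof}

\section{Optimality of the estimates}\label{sec:optimal}

Each of the three terms of Theorem \ref{thm:cumulants} corresponds to an obstruction. In Subsection \ref{subsec:invisible}, we obtain $d^{1/4}/R$ from a density that oscillates across the boundary of a polytope, and $d^{3/2}/R^2$ from a lattice. In Subsection \ref{subsec:worst}, we add an example with a large third cumulant.

\subsection{Laws with an almost trivial residue}\label{subsec:invisible}

\begin{proposition}[Optimality of the remainder]\label{prop:lower}
There is a constant $C_0$ such that, for all $d\ge1$ and $R\ge C_0d^{3/4}$, some symmetric random vector $Y$ satisfies
$$\sup_{|z|\le R}|\psi_Y(z)-1|\le\e^{-R^2}\qquad\text{and}\qquad\dc(Y,\gamma)\gtrsim\eta_d(R).$$
\end{proposition}

\begin{proof}
\emph{First case: $R\ge C_1d^{5/4}$}, with $C_1$ to be chosen. Here $\eta_d(R)\asymp d^{1/4}/R$. We use a symmetric version of the random polytope of \cite{Naz03}. There exist a finite symmetric set of vectors $\nu_i$ with norms in $[1/2,2]$, a real number $t_0$ and a width $w\asymp d^{-1/4}$ such that $\rho(x)=\max_i\scal{x}{\nu_i}$ satisfies
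$$\E[\rho(G)]\lesssim d^{1/4},\qquad\PP[|\rho(G)-t_0|\le w]\ge1/2.$$
For bounded $d$, take $\rho(x)=|x_1|$. For large $d$, take the vectors $\pm G_i/\sqrt d$, where $G_1,\ldots,G_m$ are independent with law $\gamma$ and $m=\lceil\e^{\sqrt d}\rceil$. Their norms all lie in $[1/2,2]$ with probability close to $1$, and this implies the bound on the expectation. Jointly in $G$ and the $G_i$, the variable $\rho(G)$ is $|G|/\sqrt d$ times the largest modulus of $m$ independent standard normal variables. The first factor is $1+O(d^{-1/2})$ with probability $0.9$. The second is $t_0+O(d^{-1/4})$ with probability $0.9$, for some $t_0\asymp d^{1/4}$. Fubini's theorem then gives a suitable realisation.

Let $\nu=\nabla\rho$, which is defined almost everywhere and is odd. Put $\lambda=22R$ and $\sigma^2=\eps\,d^{-1/4}/R$, where $\eps$ is a small absolute constant and $C_1\ge4/\eps$. With $Z$ of density $p_{\sigma,R}$, define the even functions and the probability measures
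$$f_t(x)=\E\big[\sin\big(\lambda(t-\scal{x}{\nu(x+Z)})\big)\big],\qquad\mu_t=\frac{(1+f_t)\,\gamma}{1+\gamma(f_t)}.$$
The function $f_t$ is a superposition of the functions $x\mapsto p_{\sigma,R}(y-x)\e^{\pm\I\lambda\scal{x}{\nu(y)}}$, so its spectrum lies in $\{|\xi|\ge10R\}$. For $z=a+\I b$ with $|z|\le R$, we have
$$\e^{\scal zx-\scal zz/2}\varphi(x)=\e^{|b|^2/2}\,\e^{\I\scal{b}{x-a}}\varphi(x-a).$$
If $\varphi$ is replaced by $p_{1,8R}$ on the right, we get a function with spectrum in $B_{9R}$, which is orthogonal to $f_t$. By Lemma \ref{lem:kernel}, the integral of $f_t$ against the left-hand side thus has modulus at most $2\e^{-3R^2}$. So every $\mu_t$ satisfies the required bound on the residue.

Let now $Z$ have law $\NN(0,\sigma^2I_d)$ and be independent of $G$, and put $\ell=\scal{G}{\nu(G+Z)}\le\rho(G)$. By Lemma \ref{lem:kernel},
$$(\mu_t-\gamma)(\rho\le t)=\E\big[\sin(\lambda(t-\ell))\,1_{\rho(G)\le t}\big]+O(\e^{-\sigma^2R^2/16}).$$
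Conditioning on $G+Z$ gives $\E[\ell]=\E[\rho(G)]/\sqrt{1+\sigma^2}$, hence $\E[\rho(G)-\ell]\lesssim\eps/R$. Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ for $|t-t_0|\le2w$ and to $0$ for $|t-t_0|\ge3w$, with $\|\chi''\|_1\lesssim1/w$. By Markov's inequality, $\E[\chi(\ell)]\ge1/4$. Two integrations by parts give
$$\int_\ell^\infty\chi(t)\sin(\lambda(t-\ell))\,dt=\frac{\chi(\ell)}{\lambda}+O\Big(\frac1{w\lambda^2}\Big).$$
Therefore,
$$\int\chi(t)\,(\mu_t-\gamma)(\rho\le t)\,dt\ge\frac1{4\lambda}-C\Big(\frac\eps R+\frac1{w\lambda^2}+w\,\e^{-\sigma^2R^2/16}\Big).$$
The last two terms are $\lesssim\eps^{-2}d^{1/4}/R^2\le\eps^{-2}/(C_1R)$. We choose $\eps$ small and then $C_1$ large, so that the right-hand side is at least $1/(8\lambda)$. For some $t$, we then have $(\mu_t-\gamma)(\rho\le t)\gtrsim1/(w\lambda)\asymp d^{1/4}/R$, and the set $\{\rho\le t\}$ is convex.\medskip

\emph{Second case: $C_0d^{3/4}\le R\le C_1d^{5/4}$.} Here $\eta_d(R)\asymp d^{3/2}/R^2\gtrsim1/d$. By taking $C_0$ large, we may assume that $d$ is large. Put $\lambda=8R$. By the Minkowski--Hlawka theorem, there is a lattice $\Lambda$ whose non-zero vectors have norm at least $\lambda$, and such that $\det\Lambda\le\vol(B_\lambda)\le(2\pi\e\lambda^2/d)^{d/2}$. Let $L=2\pi\Lambda^*$, where $\Lambda^*$ is the dual lattice, and let $Y$ take each value $x\in L$ with probability proportional to $\e^{-|x|^2/2}$. As in \cite{Ban93}, we use Poisson's formula:
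$$\sum_{x\in L}\e^{-|x|^2/2+\scal zx-\scal zz/2}=\frac{\det\Lambda}{(2\pi)^{d/2}}\sum_{k\in\Lambda}\e^{-|k|^2/2+\I\scal kz}.$$
At most $(2j+3)^d$ points of $\Lambda$ have norm less than $(j+1)\lambda$. For $|z|\le R$, the terms $k\ne0$ thus have total modulus at most $\sum_{j\ge1}(2j+3)^d\e^{-24j^2R^2}\le\e^{-20R^2}$. This gives the bound on the residue. With $z=0$, it also shows that $L\cap B_{\sqrt d}$ has at most $N=2(\e\lambda/\sqrt d)^d$ points.

Let $Q$ be the convex hull of these points. Then $\PP[Y\in Q]=\PP[Y\in B_{\sqrt d}]$, so $2\,\dc(Y,\gamma)\ge\gamma(B_{\sqrt d}\setminus Q)$. Put $u=(d/10\lambda)^2\le\sqrt d$ and $S=\{y:d-u\le|y|^2\le d\}$. We have $\gamma(S)\gtrsim u/\sqrt d\asymp\eta_d(R)$. To bound $\gamma(Q\cap S)$, we adapt the covering argument of Elekes \cite{Ele86}. If $y\in Q\cap S$, then some $x\in L\cap B_{\sqrt d}$ satisfies $\scal xy\ge|y|^2$, and so $|x-y|^2\le|x|^2-|y|^2\le u$. Hence
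$$\gamma(Q\cap S)\le N\vol(B_{\sqrt u})\,(2\pi)^{-d/2}\e^{-(d-u)/2}\le2(\e/10)^d\,\e^{u/2}\le2^{-d}.$$
For large $d$, this is at most $\gamma(S)/2$.
\end{proof}

In view of the second claim of Proposition \ref{prop:residue}, this shows that the remainder in Theorem \ref{thm:smoothing} is optimal.

\subsection{The worst-case errors}\label{subsec:worst}

\begin{theorem}[Sharp orders]\label{thm:optimal}
For all $d\ge1$ and $R,\Delta>0$, the supremum of $\dc(Y,\gamma)$ is, up to absolute constants:
\begin{enumerate}
\item $\min(1,\eta_d(R))$, over the vectors $Y$ such that $|\psi_Y(z)|\le2$ for $|z|<R$;
\item $\min(1,\eta_d(\Delta))$, over the symmetric vectors $Y$ that satisfy $(S_\Delta)$;
\item $\min(1,d/\Delta)$, over all the vectors $Y$ that satisfy $(S_\Delta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bounds are Theorems \ref{thm:general} and \ref{thm:cumulants}. The three classes grow when $R$ or $\Delta$ decreases, so for the lower bounds we may assume that the stated order is below a small absolute constant. Then (1) is Proposition \ref{prop:lower}.

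For (2), take the vector $Y$ of that proposition with $R=2\Delta$, and let $\Sigma$ be its covariance. Cauchy's estimates for $\log\psi_Y$ give $\|\Sigma-I_d\|\le4\e^{-R^2}R^{-2}$, and $|\kappa_r(\scal uY)|\le2\e^{-R^2}r!\,R^{-r}$ for $r\ge3$ and $|u|=1$. So $\Sigma^{-1/2}Y$ satisfies $(S_\Delta)$, and this normalisation changes the convex distance by $O(\e^{-R^2})$.

For bounded $d$, (3) follows from (2). Let $d$ be large and $k=\lfloor d/3\rfloor$, and denote by $x',x'',x'''$ the first three blocks of $k$ coordinates of $x\in\R^d$. There is a trilinear form $T$ on $(\R^k)^3$ with norm at most $1$ and coefficients $\pm c/\sqrt k$: take random signs, and apply Hoeffding's inequality on a net. The cubic $q(x)=T(x',x'',x''')$ satisfies $\E[q(G)^2]=\|T\|_\HS^2\asymp d^2$ and $\|\nabla^2q(x)\|\le3|x|$. Hence
$$f(x)=\frac{|x|^2-d}{\sqrt d}+\frac{q(x)}{3d}$$
is convex on $B_{2\sqrt d}$. It has bounded variance under $\gamma$, so $\gamma(f^4)\lesssim1$ by hypercontractivity. As $\gamma(q)=0$,
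$$\int_\R\gamma(q\,1_{f>t})\,dt=\gamma(qf)\asymp d,\qquad|\gamma(q\,1_{f>t})|\lesssim\frac{d}{t^2}.$$
So $|\gamma(q\,1_{f\le t})|\gtrsim d$ for some $t$. Since $\PP[|G|>2\sqrt d]\le\e^{-cd}$, the convex set $S=\{f\le t\}\cap B_{2\sqrt d}$ also satisfies $|\gamma(q\,1_S)|\gtrsim d$.

Let $Y$ be obtained from $G$ by adding $\Delta^{-1}T(G',G'',\cdot)$ to the block $G'''$. We condition on $(G',G'')$ and use Taylor's inequality $\|\varphi(\cdot-a)-\varphi-\scal a\cdot\varphi\|_1\le|a|^2$. This gives
$$\PP[Y\in S]-\gamma(S)=\frac{\gamma(q\,1_S)}{\Delta}+O\Big(\frac{d^2}{\Delta^2}\Big).$$
The covariance $\Sigma$ of $Y$ satisfies $\Sigma\ge I_d$ and $\tr(\Sigma-I_d)\lesssim d^2/\Delta^2$. Consequently, $\dc(\Sigma^{-1/2}Y,\gamma)\gtrsim d/\Delta$. Finally, for $|u|\le1$ we have $\scal uY=\scal uG+\frac12\scal{G}{MG}$, where $M$ is symmetric and traceless, and $\|M\|\le1/\Delta$. So, for $r\ge3$,
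$$|\kappa_r(\scal uY)|=\Big|\frac{r!}2\scal{u}{M^{r-2}u}+\frac{(r-1)!}2\tr M^r\Big|\le r!\,\Delta^{2-r},$$
and $\Sigma^{-1/2}Y$ satisfies $(S_\Delta)$.
\end{proof}

\section{Examples and applications}\label{sec:examples}

We apply Theorem \ref{thm:cumulants} to independent summands, then to dependency graphs, and finally under the bounds on joint cumulants used in \cite{MN22}.

\subsection{A first example}

\begin{example}[Sums of i.i.d.\ sub-exponential vectors]
Let $A_1,\ldots,A_n$ be i.i.d., centered and with covariance $I_d$. Suppose that $\E[\e^{|\scal u{A_1}|/b}]\le2$ for some $b\ge1$ and all unit vectors $u$. Then $|\kappa_r(\scal u{A_1})|\le r!\,(Cb)^r$, so $Y_n=n^{-1/2}\sum_iA_i$ satisfies $(S_\Delta)$ with $\Delta=c\sqrt n/b^3$. Therefore,
$$\dc(Y_n,\gamma)\lesssim\frac{\|\E[A_1^{\otimes3}]\|_\HS+b^3d^{1/4}}{\sqrt n}+\frac{b^6d^{3/2}}{n}.$$
If $b$ is bounded and the third moments vanish, the central limit theorem thus holds on convex sets for $d=o(n^{2/3})$. The bound of \cite[Theorem 1.1]{Zhi26}, which has weaker hypotheses, requires $d=o(n^{1/2})$.
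\end{example}

\subsection{Sparse dependency graphs}
The bounds on cumulants that come from combinatorics contain a prefactor which grows with $d$. The next lemma reduces its effect. It is a quantitative form of Marcinkiewicz's theorem, in the spirit of \cite{Jan88,MS19}.

\begin{lemma}\label{lem:marcinkiewicz}
Let $Y$ be centered with covariance $I_d$. Suppose that $|\kappa_r(\scal uY)|\le r!\,Q\,\theta^{r-2}$ for all $r\ge3$ and all unit vectors $u$, where $Q\ge1$. Then $Y$ satisfies $(S_\Delta)$ with $1/\Delta=CQ^{1/4}\theta$.
\end{lemma}

\begin{proof}
Put $1/\Delta_0=Q^{1/4}\theta$ and fix $u$. For $|z|<1$,
$$k(z)=\Delta_0^{-2}\log\E\big[\e^{\Delta_0z\scal uY}\big]=\frac{z^2}2+p(z)+\sum_{r\ge6}c_rz^r,\qquad|c_r|\le1,$$
where $p$ is a real linear combination of $z^3,z^4,z^5$. We have to show that the coefficients of $p$ are bounded. Since $\Re k(z)\le k(\Re z)$, we have
$$J(p):=\max_{|z|\le1/2}\big(\Re p(z)-p(\Re z)\big)\le1.$$
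The functional $J$ is continuous and positively homogeneous. It is positive at every $p\ne0$. Indeed, the term of lowest degree $r$ dominates near the origin, and $\cos r\phi-\cos^r\phi$ is positive at $\phi=2\pi/r$ and negative at $\phi=\pi/r$. By compactness, the coefficients of $p$ are $\lesssim J(p)$.
\end{proof}

Recall that a graph on the index set of a family $(A_v)$ is a \emph{dependency graph} if any two disjoint sets of vertices with no edge between them index independent subfamilies. We denote by $N$ the number of vertices, and we assume that all degrees are at most $D-1$. For real variables bounded by $\beta$, one has
\begin{equation}\label{eq:fmn}
\Big|\kappa_r\Big(\sum_vA_v\Big)\Big|\le N(2D)^{r-1}\beta^r\,r^{r-2};
\end{equation}
see \cite[Chapter 9]{FMN16} or \cite[Theorem 4.12]{MN22}.

\begin{theorem}[Dependency graphs, with an absolute constant]\label{thm:graphs}
Let $Y=\sum_vA_v$ be a sum of centered random vectors in $\R^d$, with a dependency graph of parameters $N$ and $D$. If $\cov(Y)=I_d$ and $|A_v|\le\beta$ for all $v$, then
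$$\dc(Y,\gamma)\lesssim ND^2\beta^3.$$
\end{theorem}

\begin{proof}
Put $Q=ND\beta^2$, and note that $d=\E|Y|^2\le Q$. By \eqref{eq:fmn}, Lemma \ref{lem:marcinkiewicz} applies with $\theta=CD\beta$. We get $(S_\Delta)$ with
$$\frac{d^{3/4}}{\Delta}\lesssim d^{3/4}Q^{1/4}D\beta\le ND^2\beta^3.$$
We may assume that $ND^2\beta^3\le1$, and then $\eta_d(\Delta)\lesssim ND^2\beta^3$. Moreover, $\kappa_3(Y)=\sum_{u,v,w}\E[A_u\otimes A_v\otimes A_w]$. Only the connected triples contribute, and there are at most $3ND^2$ of them. So $\|\kappa_3(Y)\|_\HS\le3ND^2\beta^3$, and Theorem \ref{thm:cumulants} applies.
\end{proof}

Under the same hypotheses, \cite[Theorem 2.1]{Fan16} gives the bound $Cd^{1/4}ND^2\beta^3$.

\subsection{Bounds on joint cumulants}
Our last hypothesis bears on the coordinates. It is shown in \cite{MN22} to hold for dependency graphs, and also for the empirical measures of finite ergodic Markov chains.

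\begin{theorem}[Joint cumulants and speed of convergence]\label{thm:joint}
Let $S$ be a centered random vector in $\R^d$ with $\cov(S)=NDK$, where $K$ is positive definite. Suppose that, for all $r\ge2$ and all choices of coordinates,
$$|\kappa(S_{i_1},\ldots,S_{i_r})|\le N(2D)^{r-1}A^r\,r^{r-2}.$$
Then, with $a=2A\|K^{-1}\|^{1/2}$,
$$\dc\Big(\frac{S}{\sqrt{ND}},\,\NN(0,K)\Big)\lesssim a^2d\,\log(2ad)\,\sqrt{\frac DN}+a^3d^3\,\frac DN.$$
\end{theorem}

\begin{proof}
The case $r=2$ shows that $a\ge1$. Put $W=\|K^{-1}\|^{1/2}S/\sqrt{ND}$ and $Y=(NDK)^{-1/2}S$. Then $Y=JW$ for a symmetric matrix $J$ of norm $1$. With $\theta=\e a\sqrt{D/N}$, the joint cumulants of order $r\geq2$ of the coordinates of $W$ are bounded by $r!\,a^2\theta^{r-2}$. Hence $|\kappa_r(\scal uY)|\le r!\,a^2d\,(\sqrt d\,\theta)^{r-2}$ for $|u|=1$. Lemma \ref{lem:marcinkiewicz} gives $(S_\Delta)$ with
$$\eta_d(\Delta)\lesssim a^{3/2}d\sqrt{D/N}+a^3d^3\,D/N.$$
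It remains to bound $\|\kappa_3(Y)\|_\HS$, and for this we use the positivity of the covariance after an exponential change of measure.

Fix a coordinate $i$. For $t\in[-1,1]$, tilt the law by $\exp(tW_i/4\theta)$. The covariance of $W$ becomes $\sum_{k\ge0}t^kM_k$, where the entries of $M_k$ are bounded by $(k+1)(k+2)a^24^{-k}\le3a^22^{-k}$. The covariance $M(t)=\sum_kt^kJM_kJ$ of $Y$ is non-negative, and its trace is at most that of the covariance of $W$, hence at most $6a^2d$. Choose $m\asymp\log(2ad)$ with $3a^2d\,2^{-m}\le1$, and set
$$\widetilde M(t)=I_d+\sum_{k\le m}t^kJM_kJ.$$
Then $\widetilde M(0)=2I_d$, and on $[-1,1]$ the matrix $\widetilde M(t)$ is non-negative with trace $\lesssim a^2d$.

Let $(v_j)$ be an orthonormal basis of eigenvectors of $M'(0)$, with eigenvalues $\lambda_j$. By the Fej\'er--Riesz theorem, $\scal{v_j}{\widetilde M(\sin s)v_j}=|q_j(\e^{\I s})|^2$ for polynomials $q_j$ of degree at most $m$. Differentiating at $s=0$ gives $\lambda_j^2\le8|q_j'(1)|^2$. Bernstein's inequality for the vector-valued polynomial $(q_j)_j$ now yields
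$$\|M'(0)\|_\HS^2\le8m^2\max_{t\in[-1,1]}\tr\widetilde M(t)\lesssim m^2a^2d.$$
The entries of $4\theta M'(0)$ are the cumulants $\kappa(Y_j,Y_l,W_i)$. Summing over $i$ and using $\|J\|=1$, we obtain $\|\kappa_3(Y)\|_\HS\lesssim\theta\,m\,a\,d$. We conclude by Theorem \ref{thm:cumulants}.
\end{proof}

In the setting of \cite[Theorem 4.8]{MN22}, $D_n/N_n\to0$, and the normalised covariance equals $K$ up to relative errors $B\sqrt{D_n/N_n}$ in its entries. After increasing $A$ so that $A^2\ge\max_iK_{ii}$, the constant of that theorem can therefore be taken to be
$$C(d,K,A,B)=C\,\big(a^2d\log(2ad)+B\,\|K^{-1}\|\,\|K\|_\HS\big).$$
By \cite[Theorem 1.4]{Zhi26}, there are i.i.d.\ centered summands with covariance $I_d$ and coordinates bounded by $\sqrt2$ whose convex distance is at least $c\min(1,d/\sqrt n)$. So the factor $d$ is necessary. We do not know whether the logarithm is.

\end{document}
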